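\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\mes}{\operatorname{mes}}

\begin{document}

\title[The extended main conjecture on thin slabs]{The extended Vinogradov mean value conjecture on thin slabs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
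Let $d\geq 3$, and let $\cI_{p,d}(u;N)$ be the $p$-th moment of the Weyl sum $\sum_{n\leq N}e(\alpha_dn^d+\cdots+\alpha_1n)$ over the slab of $[0,1)^d$ on which $\alpha_{d-1}<N^{-u}$. We prove the sharp estimate
\[
\cI_{p,d}(u;N)\ll N^{\epsilon}\bigl(N^{p-d(d+1)/2}+N^{p/2-u}\bigr)
\]
for all $p>0$ whenever $0<u\leq \frac12(\sqrt{5d^2+2d+1}-d-1)$. The upper limit is $1.605\ldots$ for $d=3$ and grows like $0.618\ldots\times d$, whereas the work of Oh and Yeon covers $u\leq 1$. For the remaining $u\leq d-1$ we enlarge the range of $p$ in which the sharp estimate is known. All results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

For $\ba=(\alpha_d,\ldots,\alpha_1)\in\R^d$, put
\[
P_{\ba}(x)=\alpha_dx^d+\cdots+\alpha_1x,\qquad f_d(\ba;N)=\sum_{1\leq n\leq N}e(P_{\ba}(n)).
\]
Our subject is Wooley's extension \cite[Conjecture 8.2]{Woo23} of the main conjecture in Vinogradov's mean value theorem.

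\begin{conjecture}[\cite{Woo23}]\label{conj}
If $p>0$ and $\mathfrak D\subseteq[0,1)^d$ has measure $\gg N^{1-d(d+1)/4}$, then
\[
\int_{\mathfrak D}|f_d(\ba;N)|^pd\ba\ll N^\epsilon\bigl(N^{p/2}\mes(\mathfrak D)+N^{p-d(d+1)/2}\bigr).
\]
\end{conjecture}

For the whole torus this is a theorem of Bourgain, Demeter and Guth \cite{BDG} and of Wooley \cite{Woo16,Woo19}. The slab $\alpha_d<N^{-u}$, with $u\leq d-1$, is the subject of the small cap conjecture of Demeter, Guth and Wang \cite{DGW}. That conjecture was settled for $d=3$ by Guth and Maldague \cite{GM}, and recently for all $d\geq4$ by Jeong and Oh \cite{JO}. Wooley \cite{Woo26} has also obtained sharp bounds for all moments of the sum with the linear term removed.

Oh and Yeon \cite{OY} took up the slab in the second highest coefficient, that is, the mean value
\[
\cI_{p,d}(u;N):=\int_{[0,1)\times[0,N^{-u})\times[0,1)^{d-2}}|f_d(\ba;N)|^pd\ba\qquad(0<u\leq d-1).
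\]
For $d\geq 3$, Conjecture \ref{conj} predicts that
\begin{equation}\label{sharp}
\cI_{p,d}(u;N)\ll N^\epsilon\bigl(N^{p-d(d+1)/2}+N^{p/2-u}\bigr).
\end{equation}
The first term is forced by a neighbourhood of the origin, and the second by the mean square. Assuming the small cap conjecture, Oh and Yeon \cite[Theorem 1.6]{OY} proved \eqref{sharp} for every $p>0$ when $u\leq1$, and for
\begin{equation}\label{old}
p\geq d(d+1)-\frac{2d}{d+1-u}
\end{equation}
when $1<u\leq d-1$. By \cite{GM,JO}, their theorem is now unconditional. However, for no $u\in(1,d-1]$ does \eqref{old} reach the critical exponent $d(d+1)-2u$.

We reach the critical exponent in a range of $u$ that grows linearly with $d$. We state the cubic case first.

\begin{theorem}\label{cubic}
The following estimates hold.

(i) If $0<u\leq\sqrt{13}-2=1.605\ldots$ and $p>0$, then
\[
\cI_{p,3}(u;N)\ll N^\epsilon(N^{p-6}+N^{p/2-u}).
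\]

(ii) If $\sqrt{13}-2<u\leq2$ and $p\geq6+24/(7+u)$, then
\[
\cI_{p,3}(u;N)\ll N^{p-6+\epsilon}.
\]
\end{theorem}

Theorem \ref{cubic} is the case $d=3$ of our main theorem. Let
\[
u_d:=\tfrac12\bigl(\sqrt{5d^2+2d+1}-d-1\bigr)
\]
be the positive root of $u^2+(d+1)u=d^2$. Then $u_d>d/2$ for $d\geq3$, and $u_d/d\to(\sqrt5-1)/2$ as $d\to\infty$.

\begin{theorem}\label{main}
Let $d\geq3$.

(i) If $0<u\leq u_d$ and $p>0$, then
\[
\cI_{p,d}(u;N)\ll N^\epsilon\bigl(N^{p-d(d+1)/2}+N^{p/2-u}\bigr).
\]

(ii) If $u_d<u\leq d-1$ and $p\geq d(d+1)-\dfrac{2d(d+u)}{2d+u+1}$, then
\[
\cI_{p,d}(u;N)\ll N^{p-d(d+1)/2+\epsilon}.
\]
\end{theorem}

The range in (ii) is always wider than \eqref{old}, because
\[
\frac{d+u}{2d+u+1}>\frac12\geq\frac1{d+1-u}\qquad(1<u\leq d-1).
\]
We do not reach the critical exponent when $u_d<u\leq d-1$. For $d=3$ and $u=2$, this would be the conjectured eighth moment bound for the sum with argument $\alpha n^3+\beta n$, whose ninth moment was estimated sharply by Wooley \cite{Woo15}.

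\begin{corollary}\label{count}
Let $d\geq3$, $s\in\mathbb N$ and $0<u\leq u_d$. The number of integer solutions of
\[
\sum_{i=1}^s(x_i^j-y_i^j)=0\quad(1\leq j\leq d,\ j\neq d-1),\qquad
\biggl|\sum_{i=1}^s(x_i^{d-1}-y_i^{d-1})\biggr|\leq N^u,
\]
with $1\leq x_i,y_i\leq N$, is $O\bigl(N^{s+\epsilon}+N^{2s-d(d+1)/2+u+\epsilon}\bigr)$.
\end{corollary}

\begin{proof}
Majorize the indicator function of $[-N^u,N^u]$ by a Fej\'er kernel whose Fourier transform is $O(N^u)$ and is supported in $[-N^{-u},N^{-u}]$. By orthogonality and the symmetry $\ba\mapsto-\ba$, the number of solutions is $O(N^u\cI_{2s,d}(u;N))$. Now apply Theorem \ref{main}(i).
\end{proof}

The proof of Theorem \ref{main} has two stages. First we cut the sum into intervals of length about $N^{(u+1)/d}$, at which scale the slab behaves like the subtorus $\alpha_{d-1}=0$. This is done without loss at an exponent below $d(d+1)$. We use the broad-narrow argument of Bourgain and Guth \cite{BG}, the high-low method \cite{GMW}, and a weighted form of the refined decoupling of \cite{GIOW} (see \cite{CLPY} for another weighted formulation). Treating the high frequencies by decoupling for a cone is an idea found in \cite{GM,JO}, although we use no small cap theorem.

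Next we cut the short sums into arithmetic progressions, and average over the common difference as well as the first term. This replaces the integer shifts of Wooley \cite{Woo12} and Oh and Yeon \cite{OY} by the more numerous rational shifts. Non-Archimedean decoupling is efficient only for high powers of a prime, and there are too few such moduli for our purpose. We therefore prove a substitute for decoupling modulo a single prime (Lemma \ref{prime}).

\section*{Structure of the paper and notation}

Section \ref{sec2} collects the tools. In section \ref{sec3} we state Lemmas \ref{lemA} and \ref{lemB}, one for each stage, and deduce Theorem \ref{main}. Lemma \ref{lemA} is proved in section \ref{sec4}, and Lemma \ref{lemB} in sections \ref{sec5} and \ref{sec6}.

We write $e(z)=e^{2\pi iz}$ and $\T=\R/\Z$, and $\|x\|$ is the distance from $x$ to $\Z$. An integral with no stated domain is over $\T^d$. Implicit constants may depend on $d,p,u,\epsilon$ and on a small auxiliary parameter $\delta$. An $O(1)$ in an exponent never depends on $\epsilon$ or $\delta$.

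\section{Preliminary manoeuvres}\label{sec2}

From now on we fix $d\geq3$ and a real number $v$ with $0\leq v\leq(2d-1)/3$. We put
\[
D=\frac{d(d+1)}2,\quad k=\frac{d(d-1)}2,\quad r=D-v,\quad p=2r,\quad \sigma=d-v,\quad c=\frac{\sigma}{d+1}.
\]
Then $r=k+\sigma$, and
\begin{equation}\label{exps}
k\geq d,\qquad k+1\leq r\leq2k,\qquad r\geq v+2,\qquad c\geq1/3.
\end{equation}

We quote two decoupling theorems. The first is due to Bourgain, Demeter and Guth \cite{BDG}; see \cite{GLYZ} for a formulation in terms of Fourier supports.

\begin{lemma}\label{bdg}
Let $n\geq2$ and $\Delta\in\mathbb N$. For $1\leq j\leq\Delta$, let $G_j$ be a Schwartz function on $\R^n$ whose Fourier transform is supported within $O(\Delta^{-n})$ of the arc $\{(x,\ldots,x^n):(j-1)/\Delta\leq x\leq j/\Delta\}$. Then
\[
\Bigl\|\sum_jG_j\Bigr\|_{n(n+1)}\ll\Delta^\epsilon\Bigl(\sum_j\|G_j\|_{n(n+1)}^2\Bigr)^{1/2}.
\]
\end{lemma}

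The second is the non-Archimedean analogue, a form of which underlies \cite{Woo19}. We need the constant to be polynomial in the prime. This is provided by Johnsrude and Lin \cite[Theorem 6.1]{JL}, whose constant has the shape $\exp(C(n,\epsilon)\log q)$. Applied to exponential sums cut off to the ball $q^{-nj}\Z_q^n$, their theorem reads as follows.

\begin{lemma}\label{jl}
Let $n\geq2$ and $\epsilon>0$. There is $C=C(n,\epsilon)$ with the following property. Let $q>n$ be prime, let $j\in\mathbb N$, and let $z_y\in\mathbb C$ for $y$ modulo $q^{nj}$. For $b$ modulo $q^j$, define
\[
G_b(t)=\sum_{y\equiv b\ (\mathrm{mod}\ q^j)}z_ye(t_1y+\cdots+t_ny^n)\qquad\bigl(t\in(q^{-nj}\Z/\Z)^n\bigr).
\]
Then, with norms taken on this finite group,
\[
\Bigl\|\sum_bG_b\Bigr\|_{n(n+1)}\leq q^{C+\epsilon j}\Bigl(\sum_b\|G_b\|_{n(n+1)}^2\Bigr)^{1/2}.
\]
\end{lemma}

By the theorem of M. Riesz, restricting the frequencies of a trigonometric polynomial to an interval increases its $L^p(\T)$ norm by at most a constant factor. Applied in $\alpha_1$, this bounds a mean value by the corresponding mean value with a longer range of summation, whenever $\alpha_1$ is unrestricted. We call this step \emph{completion}.

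A \emph{dyadic interval} is an interval $I=[y,y+M)$ with $M\in\{1,2,4,\ldots\}$ and $y\in M\Z$. Define
\[
f_I(\ba)=\sum_{n\in I}e(P_{\ba}(n)),\qquad|\bb|_I=M\sup_{x\in I}|P_{\bb}'(x)|\quad(\bb\in\R^d),
\]
and let $T_I$ be the open unit ball of the norm $|\cdot|_I$. If $t=(t_1,\ldots,t_d)$ is given by
\begin{equation}\label{coords}
P_{\bb}(x)-P_{\bb}(y)=\sum_{i=1}^dt_i\Bigl(\frac{x-y}M\Bigr)^i,
\end{equation}
then $|\bb|_I\asymp|t|$. In particular, $T_I$ has volume $\asymp M^{-D}$. Moreover,
\begin{equation}\label{nest}
|\bb|_J\leq\frac{|J|}{|I|}|\bb|_I\qquad(J\subseteq I).
\end{equation}

Put $E=2D+2$. Let $\omega_I$ be the probability density on $\R^d$ proportional to $(1+|\bb|_I)^{-2E}$, and set $F_I=|f_I|^2*\omega_I$. Given a non-empty measurable set $\fE\subseteq\T^d$, define
\[
\varrho_I(\ba)=\inf\{|\bb|_I:\ba+\bb\in\fE\},\qquad w_I=(1+\varrho_I)^{-E},\qquad\cN(I)=|I|^{-r}\int|f_I|^pw_I.
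\]
Thus $0<F_I\leq|I|^2$, we have $w_I\leq w_J$ for $J\subseteq I$, and
\begin{equation}\label{moderate}
F_I(\ba+\bb)\leq(1+|\bb|_I)^{2E}F_I(\ba),\qquad w_I(\ba+\bb)\leq(1+|\bb|_I)^Ew_I(\ba).
\end{equation}

\begin{lemma}\label{weights}
Let $J\subseteq I$ be dyadic intervals and let $K\geq1$. Then

(i) $|f_I|^2\ll F_I$ and $|f_J|^2*\omega_I\ll F_J$;

(ii) $\int F_I^rw_I\ll|I|^r\cN(I)$;

(iii) $\int(1+\varrho_I/K)^{-E}\ll K^d\mes(\fE+T_I)$.
\end{lemma}

\begin{proof}
In the coordinates \eqref{coords}, the function $e(-P_{\bb}(y))f_I(\ba+\bb)$ has frequencies in $[0,1]^d$. It is therefore reproduced by convolution with a fixed Schwartz function, and Cauchy's inequality gives $|f_I|^2\ll F_I$. By \eqref{nest} and $2E\geq D$, we have $\omega_I\ll\omega_J$ outside $T_J$. Since $\omega_J*\omega_J\ll\omega_J$, and translation by an element of $T_J$ changes $\omega_J$ by a bounded factor, we obtain $\omega_J*\omega_I\ll\omega_J$. Hence $|f_J|^2*\omega_I\ll F_J*\omega_I\ll F_J$.

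Part (ii) follows from Jensen's inequality and the bound $w_I*\omega_I\ll w_I$, which is a consequence of \eqref{moderate}. Part (iii) holds because $2^iKT_I$ is covered by $O((2^iK)^d)$ translates of $T_I$.
\end{proof}

\section{Short interval dissections}\label{sec3}

Let $I_0$ be a dyadic interval of length $N$. For a power of two $M\leq N$, consider the dyadic intervals $I\subseteq I_0$ of length $M$. We write $\cN_M$ for the average of $\cN(I)$ over these intervals, and $\mu_M$ for the maximum of $\mes(\fE+T_I)$.

\begin{lemma}\label{lemA}
Let $M_0\leq N$ be a power of two. Then, uniformly in $\fE$ and $I_0$,
\begin{equation}\label{eqA}
\int_{\fE}|f_{I_0}|^p\ll N^{r-v+\epsilon}\Bigl(\max_{M_0\leq M\leq N}M^v\mu_M+M_0^{v-k}\max_{M\leq M_0}M^k\cN_M\Bigr).
\end{equation}
\end{lemma}

Since $\cN_1\ll\mu_1$ by Lemma \ref{weights}(iii), the case $M_0=1$ gives
\begin{equation}\label{eqA1}
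\int_{\fE}|f_{I_0}|^p\ll N^{r-v+\epsilon}\max_{M\leq N}M^v\mu_M.
\end{equation}

Let $\T_0=\{\ba\in\T^d:\alpha_{d-1}=0\}$, with its Haar probability measure. For real $L\geq1$ and $a,s\in\mathbb N$, put
\[
\cJ(L;a,s)=\int_{\T_0}\Bigl|\sum_{0\leq t<L}e(P_{\ba}(a+st))\Bigr|^pd\ba.
\]

\begin{lemma}\label{lemB}
If $1\leq M\leq2N$, then
\[
\frac1N\sum_{N/2\leq a\leq2N}\cJ(M;a,1)\ll N^\epsilon M^r\biggl(1+\Bigl(\frac{M^d}{N^2}\Bigr)^c+\frac{M^\sigma}N\biggr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<u\leq d-1$, and take
\begin{equation}\label{vchoice}
v=\min\Bigl\{u,\ \frac{d(d+u)}{2d+u+1}\Bigr\}.
\end{equation}
The second entry increases with $u$ and equals $(2d-1)/3$ at $u=d-1$, so this $v$ is permitted. Also, $v=u$ exactly when $u\leq u_d$. It suffices to prove that $\cI_{p,d}(u;N)\ll N^{p-D+\epsilon}$ for $p=2D-2v$. Larger exponents then follow from $|f_d|\leq N$. If $v=u$, then $p-D=p/2-u$, and smaller exponents follow from H\"older's inequality.

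Split the sum into dyadic blocks and complete the last one. Since $p-D=r-v>0$, it is enough to show that
\begin{equation}\label{goal}
\int_{\fE}|f_{I_0}|^p\ll N^{r-v+\epsilon},\qquad I_0=[N,2N),\quad\fE=\{\ba:\|\alpha_{d-1}\|\leq N^{-u}\},
\end{equation}
for $N$ a power of two. We use Lemma \ref{lemA} with $M_0\asymp N^{(u+1)/d}$.

Let $I=[y,y+M)\subseteq I_0$ be dyadic and put $\lambda=NM^{-d}$. By \eqref{coords} we have $|\beta_{d-1}|\ll\lambda|\bb|_I$. Hence $\mu_M\ll N^{-u}$ for $M\geq M_0$, while for $M\leq M_0$ we have
\[
w_I(\ba)\ll(1+\|\alpha_{d-1}\|/\lambda)^{-E}.
\]
Suppose that $M\leq M_0$, and fix $\alpha_{d-1}=\theta\in[-1/2,1/2]$. The polynomial $\psi(x)=-\theta(x-y)^d/(dy)$ has $\theta$ as its coefficient of $x^{d-1}$, and its variation on $I$ is at most $|\theta|/\lambda$. By partial summation and completion, the integral of $|f_I|^p$ in the other $d-1$ variables is
\[
\int_{\T_0}\Bigl|\sum_{n\in I}e(P_{\ba}(n)+\psi(n))\Bigr|^pd\ba\ll(1+|\theta|/\lambda)^p\cJ(M;y,1).
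\]
As $E\geq p+2$, integration in $\theta$ gives $\cN(I)\ll\lambda M^{-r}\cJ(M;y,1)$. By completion, $\cJ(M;y,1)\ll\cJ(2M;a,1)$ for each integer $a\in[y-M/2,y]$. Averaging over $a$ and $I$, we deduce from Lemma \ref{lemB} that
\[
\cN_M\ll N^{1+\epsilon}M^{-d}\bigl(1+(M^d/N^2)^c+M^\sigma/N\bigr)\qquad(M\leq M_0).
\]
Since $k\geq d$, the resulting bound for $M^k\cN_M$ is largest at $M=M_0$. The bracket in \eqref{eqA} is therefore
\[
\ll N^\epsilon\bigl(N^{v-u}+N^{\vartheta}+1\bigr),
\]
where
\[
\vartheta=\frac{v(u+1)}d-u+\frac{(u-1)(d-v)}{d+1}=\frac{v(2d+u+1)-d(d+u)}{d(d+1)}.
\]
By \eqref{vchoice}, neither $v-u$ nor $\vartheta$ is positive. This proves \eqref{goal}.
\end{proof}

\section{Short interval estimates}\label{sec4}

Here we prove Lemma \ref{lemA}. All intervals are dyadic. We denote by $\eta$ a fixed Schwartz function, in the appropriate dimension, such that $|\eta|\geq1$ on the unit ball and $\widehat\eta$ is supported in the unit ball.

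We begin with a weighted decoupling inequality for the cone over the moment curve. The passage from the curve to the cone follows Pramanik and Seeger \cite{PS}.

\begin{lemma}\label{cone}
Let $\Delta\geq2$ and $\ell$ be powers of two, put $L=\Delta^d\ell$, and suppose that $L\leq|I|\leq\Delta^{1/\delta}$. Let $h$ be an integer with $|h|\geq\Delta^{d-1}\ell$. For each $J\subseteq I$ of length $L$, let $J_1,J_2\subseteq J$ be intervals of length $\ell$ with $J_1=J_2+h$. Let $X_J(\ba)$ be a linear combination of the functions $e(P_{\ba}(n_1)-P_{\ba}(n_2))$ with $n_i\in J_i$, and let $z_J:\T^d\to(0,\infty)$ satisfy
\begin{equation}\label{zmod}
z_J(\ba+\bb)\leq(1+|\bb|_{J_1}+|\bb|_{J_2})^{3E}z_J(\ba).
\end{equation}
Then
\[
\int\Bigl|\sum_JX_J\Bigr|^{2k}\Bigl(\sum_Jz_J\Bigr)^{1-k}\ll\Delta^{O(1)}\sum_J\int|X_J|^{2k}z_J^{1-k}.
\]
\end{lemma}

\begin{proof}
For $U\subseteq I$ with $|U|\geq L$, put $X_U=\sum_{J\subseteq U}X_J$ and $z_U=\sum_{J\subseteq U}z_J$. Let $R=\Delta^{d-1}$. We claim that if $|U|\geq RL$, then
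\begin{equation}\label{onestep}
\int|X_U|^{2k}z_U^{1-k}\ll\Delta^\delta\sum_{U'}\int|X_{U'}|^{2k}z_{U'}^{1-k},
\end{equation}
where $U'$ runs over the subintervals of $U$ of length $|U|/\Delta$.

Let $y$ be the left endpoint of $U$. For $t\in\R^{d-1}$, define $\bb(t)$ by
\[
P_{\bb(t)}'(x)=\frac1h\sum_{i=1}^{d-1}t_i\Bigl(\frac{x-y}{|U|}\Bigr)^i.
\]
If $J\subseteq U$ and $n_i\in J_i$, then $P_{\bb(t)}(n_1)-P_{\bb(t)}(n_2)=t\cdot\xi$, where
\[
\xi_i=\frac1h\int_{n_2}^{n_1}\Bigl(\frac{x-y}{|U|}\Bigr)^idx=\Bigl(\frac{n_2-y}{|U|}\Bigr)^i+O\Bigl(\frac\ell{|h|}+\frac L{|U|}\Bigr).
\]
The error is $O(1/R)$. For fixed $\ba$, we may thus apply Lemma \ref{bdg} with $n=d-1$ to the functions $G_{U'}(t)=X_{U'}(\ba+\bb(t))\eta(t/R)$. Together with H\"older's inequality, this gives
\begin{align*}
\int_{|t|\leq R}|X_U(\ba+\bb(t))|^{2k}dt&\ll\Delta^\delta\Bigl(\sum_{U'}\|G_{U'}\|_{2k}^2\Bigr)^k\\
&\leq\Delta^\delta z_U(\ba)^{k-1}\sum_{U'}z_{U'}(\ba)^{1-k}\|G_{U'}\|_{2k}^{2k}.
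\end{align*}
Divide by $z_U(\ba)^{k-1}$. Since $|\bb(t)|_{J_i}\ll\ell|t|/|h|\leq|t|/R$, condition \eqref{zmod} allows us to evaluate all the weights at $\ba+\bb(t)$ instead of $\ba$. The cost is a fixed power of $1+|t|/R$, which is bounded on the left and absorbed by the decay of $\eta$ on the right. Integration over $\ba$ now yields \eqref{onestep}.

Starting from $I$, at most $1/\delta$ applications of \eqref{onestep} bring us to intervals $U$ with $L\leq|U|<RL$, at a total cost of $O(\Delta)$. For these we use $|X_U|^{2k}\leq R^{2k}\sum_{J\subseteq U}|X_J|^{2k}$ and $z_U\geq z_J$.
\end{proof}

In the next two lemmas, $I$ has length $M\leq N$, the number $K\leq M$ is a power of two, and
\[
g=\sum_{J\subseteq I,\ |J|=M/K}F_J,\qquad w=(1+\varrho_I/K)^{-E}.
\]
By \eqref{nest}, we have $w_I\leq w\leq w_J$ for all $J\subseteq I$ with $|J|\leq M/K$.

\begin{lemma}\label{square}
We have
\[
M^{-r}\int g^rw\ll N^\epsilon\biggl(K^d\mes(\fE+T_I)+\sum_{J\subseteq I,\ |J|\leq M/K}\Bigl(\frac{|J|}M\Bigr)^{k+1}\cN(J)\biggr).
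\]
\end{lemma}

\begin{proof}
Let $\Delta$ be the power of two in $(N^\delta,2N^\delta]$. Put $L_j=M/(K\Delta^j)$ for $0\leq j\leq j_1$, where $j_1\leq1/\delta$ is the last index with $L_j\geq1$. Let $g_j$ be the sum of $F_J$ over $J\subseteq I$ with $|J|=L_j$, so that $g_0=g$.

If $j<j_1$ and $|J|=L_j$, then
\[
|f_J|^2\leq3\sum_{J'}|f_{J'}|^2+\sum_{J',J''}f_{J'}\overline{f_{J''}},
\]
where $J',J''\subseteq J$ have length $L_{j+1}$, and the last sum is over pairs that are neither equal nor adjacent. Convolve with $\omega_J$ and sum over $J$. By Lemma \ref{weights}(i), there is a constant $C_0\geq1$ such that
\begin{equation}\label{highlow}
g_j\leq C_0g_{j+1}+\sum_J\sum_{J',J''}(f_{J'}\overline{f_{J''}})*\omega_J.
\end{equation}

At a given point $\ba$, choose $j$ to maximize $(2C_0)^jg_j(\ba)$. Then $g\ll g_j$ at this point. If $j>j_1-d$, then $g_j\leq ML_j\leq M\Delta^d$. By Lemma \ref{weights}(iii), such points contribute $\ll\Delta^{O(1)}K^d\mes(\fE+T_I)$ to $M^{-r}\int g^rw$.

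Suppose instead that $j\leq j_1-d$, and put $\ell=L_{j+d}$. At $\ba$ we have $g_{j+d}\leq g_j$, and the last term of \eqref{highlow} is at least $g_j/2$. Cut $J'$ and $J''$ into intervals $J_1$ and $J_2$ of length $\ell$, and sort the pairs $(J_1,J_2)$ by their position relative to $J$. There are at most $\Delta^{2d}$ positions, so for one of them
\begin{equation}\label{high}
g_j\leq2\Delta^{2d}\Bigl|\sum_JX_J\Bigr|,\qquad X_J=(f_{J_1}\overline{f_{J_2}})*\omega_J.
\end{equation}
Here $J_1=J_2+h$, where $h$ is independent of $J$ and $|h|\geq L_{j+1}=\Delta^{d-1}\ell$. Put
\[
V_J=F_{J_1}+F_{J_2},\qquad W_J=\min\{w_{J_1},w_{J_2}\},\qquad z_J=\bigl(V_J^{2k-r}/W_J\bigr)^{1/(k-1)}.
\]
Lemma \ref{weights}(i) gives $|X_J|\ll V_J$. Since $0\leq2k-r\leq k-1$ by \eqref{exps}, the bounds \eqref{moderate} imply \eqref{zmod}. Also $w\leq W_J$, and $\sum_JV_J\leq g_{j+d}\leq g_j$ at $\ba$. So H\"older's inequality gives
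\[
w\Bigl(\sum_Jz_J\Bigr)^{k-1}\leq(M/\ell)^{r-k-1}g_j^{2k-r}
\]
at $\ba$. Combining this with \eqref{high}, we find that
\[
g^rw\ll\Delta^{O(1)}(M/\ell)^{r-k-1}\Bigl|\sum_JX_J\Bigr|^{2k}\Bigl(\sum_Jz_J\Bigr)^{1-k}
\]
at $\ba$. By Lemmas \ref{cone} and \ref{weights}(ii), the integral of the right hand side over $\T^d$ is
\[
\ll\Delta^{O(1)}(M/\ell)^{r-k-1}\sum_J\int V_J^rW_J\ll\Delta^{O(1)}M^r(\ell/M)^{k+1}\sum_{J'\subseteq I,\ |J'|=\ell}\cN(J').
\]
Sum over $j$ and the relative positions, and take $\delta$ small in terms of $\epsilon$.
\end{proof}

\begin{lemma}\label{broad}
There is a power of two $B$, depending only on $d$ and $p$, such that for $K\geq B$ we have
\[
\cN(I)\leq\tfrac12B^{-v-1}\sum_{U\subseteq I,\ |U|=M/B}\cN(U)+O\Bigl(K^{r-d}M^{-r}\int g^rw\Bigr).
\]
\end{lemma}

\begin{proof}
At a given point, consider the intervals $U\subseteq I$ of length $M/B$ for which $|f_U|\geq|f_I|/(2B)$. If there are fewer than $2d$ of them, then $|f_I|\leq4d\max_U|f_U|$. Such points contribute at most $(4d)^pB^{-r}\sum_U\cN(U)$ to $\cN(I)$. As $r\geq v+2$, this is acceptable once $B\geq2(4d)^p$.

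At any other point there are distinct, pairwise non-adjacent intervals $U_1,\ldots,U_d$ with $|f_I|\leq2B|f_{U_i}|$. Since $|f_I|^2\ll Kg$ by Cauchy's inequality, it suffices to prove, for each such tuple, that
\begin{equation}\label{multi}
\int g^{r-d}w\prod_{i=1}^d|f_{U_i}|^2\ll\int g^rw.
\end{equation}

Let $\bb(t)$ be defined by \eqref{coords}, and cut each $U_i$ into intervals $J_i$ of length $M/K$, with left endpoints $y+Ms_i$. After removal of the common factor $e(dP_{\bb(t)}(y))$, the function $\eta(t/K)\prod_if_{J_i}(\ba+\bb(t))$ has Fourier support within $O(1/K)$ of $\sum_i(s_i,\ldots,s_i^d)$. If the supports for two tuples $(s_i)$ and $(s_i')$ meet, then Newton's identities show that the coefficients of $\prod_i(X-s_i)$ and $\prod_i(X-s_i')$ differ by $O(1/K)$. Evaluating at $X=s_i$ and using the separation of the $U_i$, we get $s_i-s_i'\ll1/K$. So the supports have bounded overlap. Plancherel's theorem, Lemma \ref{weights}(i), \eqref{nest} and \eqref{moderate} now give
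\[
K^{-d}\int_{|t|\leq K}\prod_i|f_{U_i}(\ba+\bb(t))|^2dt\ll\sum_{J_1,\ldots,J_d}\prod_iF_{J_i}(\ba)\leq g(\ba)^d.
\]
For $|t|\leq K$, translation by $\bb(t)$ changes $g$ and $w$ by bounded factors. We obtain \eqref{multi} by averaging its left hand side over these translations.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemA}]
Let $\Theta$ denote the bracket in \eqref{eqA}, and let $K$ be the power of two in $(N^\delta,2N^\delta]$. We may assume that $N$ is so large that $K\geq B$. Put
\[
b(M)=M^v\min\{1,M/M_0\}^{k-v}\cN_M,\qquad b^*(M)=\max_{M'\leq M}b(M').
\]
If $M\leq M_0$, then $b(M)\leq\Theta$. If $M_0<M\leq KM_0$, then $\cN_M\leq K^r\cN_{M_0}$ by H\"older's inequality, so $b(M)\leq K^D\Theta$.

Now let $M>KM_0$. Average Lemmas \ref{square} and \ref{broad} over $I$, and note that $r-d=k-v$. For some $\Lambda$ with $1\leq\Lambda\ll N^{\delta^2}$, we get
\[
\cN_M\leq\tfrac12B^{-v}\cN_{M/B}+\Lambda\Bigl(K^r\mu_M+K^{k-v}\max_{M'\leq M/K}(M'/M)^k\cN_{M'}\Bigr).
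\]
Here $KM'/M\leq\min\{1,M'/M_0\}$. Multiplying by $M^v$, we obtain
\[
b(M)\leq\tfrac12b(M/B)+\Lambda\bigl(K^D\Theta+b^*(M/K)\bigr).
\]
It follows that $b^*(M)\leq2\Lambda(K^D\Theta+b^*(M/K))$ for $K\leq M\leq N$, while $b^*(M)\leq K^D\Theta$ for $M\leq K$. After at most $1/\delta$ iterations we reach $b(N)\ll N^{O(\delta)}\Theta$. Since $\int_{\fE}|f_{I_0}|^p\leq N^{r-v}b(N)$, the lemma follows on taking $\delta$ small.
\end{proof}

\section{Residue class estimates}\label{sec5}

In this section $n=d-1$, and $q>d$ is a prime. Let $(\mathfrak a_x)$ be a finitely supported complex sequence with $\mathfrak a_x=0$ whenever $q\mid x$. Put
\[
f(\ba)=\sum_x\mathfrak a_xe(P_{\ba}(x)),\qquad f_{h,b}(\ba)=\sum_{x\equiv b\ (\mathrm{mod}\ q^h)}\mathfrak a_xe(P_{\ba}(x)).
\]
Sums over $b$ involving $f_{h,b}$ run over $0\leq b<q^h$. No constant depends on $q$ or on the sequence.

\begin{lemma}\label{prime}
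Put $\Xi_1=q^{r+\sigma-1}$, and $\Xi_h=q^{h(r+\sigma-1-c)}$ for $h\geq2$. There is an integer $H$, depending only on $d$ and $p$, such that
\[
\int_{\T_0}|f|^p\ll(\log q)\sum_{h=1}^H\Xi_h\sum_b\int_{\T_0}|f_{h,b}|^p.
\]
\end{lemma}

The term $h=1$ is what a lossless decoupling modulo $q$ would give. In the other terms, the saving $q^{-hc}$ will compensate for the scarcity of prime powers.

Let $\cB_h$ be the group of $\bb\in\T_0$ with $q^h\bb=0$. We shall often use the following observation: if $P_{\bb}$ is constant modulo $1$ on the class $b$ modulo $q^h$, then
\begin{equation}\label{equiv}
f_{h,b}(\ba+\bb)=e(P_{\bb}(b))f_{h,b}(\ba).
\end{equation}
In particular, this holds for all $\bb\in\cB_h$. We first estimate the contribution of those $f_{h,b}$ that are large.

\begin{lemma}\label{large}
For each $\epsilon>0$ there is $C=C(d,\epsilon)$ with the following property. Let $\tau>0$, let $G_b=f_{h,b}1_{\{|f_{h,b}|>\tau\}}$, and let $\cG=\cB_l$ with $l\geq nh$. Then
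\[
\sum_{\cG}\Bigl|\sum_bG_b\Bigr|^{2k}\leq q^{C+h(k-1+\epsilon)}\tau^{-2\sigma}\sum_b\sum_{\cG}|f_{h,b}|^p.
\]
\end{lemma}

\begin{proof}
Norms are taken in $\ell^{2k}(\cG)$. By Lemma \ref{jl}, we can fix $j=j(d,\epsilon)$ for which the decoupling constant there is at most $q^{\epsilon j/(2k)}$ for all $q$. For $i\leq h$, let $G_{i,a}$ be the sum of the $G_b$ with $b\equiv a\pmod{q^i}$.

Suppose that $nj\leq i\leq h-nj$ and $q\nmid a$, and choose $a^*\in\Z$ with $daa^*\equiv1\pmod{q^{nh}}$. For $t\in(q^{-nj}\Z\cap[0,1))^n$, let $\bb(t)$ be the vector of non-constant coefficients of
\[
\sum_{m=1}^nt_m\Bigl(\frac{x-a}{q^i}\Bigr)^m+\frac{a^*t_n}{q^{in}}(x-a)^d.
\]
These coefficients lie in $q^{-nh}\Z$, and the coefficient of $x^{d-1}$ is the integer $t_nq^{-in}(1-daa^*)$. So $\bb(t)\in\cG$. At $x=a+q^iy$, the polynomial is congruent to $t_1y+\cdots+t_ny^n$ modulo $1$, because $i\geq nj$. This depends only on $x$ modulo $q^h$, because $i+nj\leq h$.

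By \eqref{equiv}, for fixed $\ba$ the function $t\mapsto G_{i,a}(\ba+\bb(t))$ is therefore, up to a unimodular factor, a sum of the kind considered in Lemma \ref{jl}. Apply that lemma, sum the $2k$-th powers over $\ba\in\cG$, and use Minkowski's inequality. This gives
\[
\|G_{i,a}\|\leq q^{\epsilon j/(2k)}\Bigl(\sum_{a'}\|G_{i+j,a'}\|^2\Bigr)^{1/2},
\]
where $a'$ runs over the classes modulo $q^{i+j}$ with $a'\equiv a\pmod{q^i}$.

We iterate this bound, using Cauchy's inequality for the first $nj$ levels and for the at most $nj$ levels that remain at the end. If $h<2nj$, we use Cauchy's inequality alone. The result is
\[
\Bigl\|\sum_bG_b\Bigr\|^{2k}\leq q^{C+\epsilon h}\Bigl(\sum_b\|G_b\|^2\Bigr)^k\leq q^{C+h(k-1+\epsilon)}\sum_b\|G_b\|^{2k}.
\]
Finally $|G_b|^{2k}\leq\tau^{-2\sigma}|f_{h,b}|^p$, since $p=2k+2\sigma$.
\end{proof}

The next proof sorts the large values of $f$ according to how they cluster. It is modelled on the bush and two-ends arguments for the Kakeya problem \cite{Bou,Wol}, and also uses the Hal\'asz--Montgomery method and Linnik's lemma.

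\begin{proof}[Proof of Lemma \ref{prime}]
Take $\epsilon=\frac12(\sigma/d-c)>0$ in Lemma \ref{large}. Fix a positive integer $h_0\geq C/\epsilon$, and put $H=nh_0$ and $\cG=\cB_{nH}$. We shall show, for every $V>0$, that
\begin{equation}\label{weak}
V^p\,\#\{\ba\in\cG:|f(\ba)|\geq V\}\ll\sum_{h=1}^H\Xi_h\sum_b\sum_{\cG}|f_{h,b}|^p.
\end{equation}
Arranging the values of $|f|$ in decreasing order, we then obtain the same bound for $\sum_{\cG}|f|^p$, with an extra factor $\log|\cG|\ll\log q$. The lemma follows on replacing $\mathfrak a_x$ by $\mathfrak a_xe(P_{\ba}(x))$ and integrating over $\ba\in\T_0$.

\smallskip
\emph{Step 1: removing two exceptional sets.}
Let $c_0>0$ be a small constant and $C_1$ a large one. For $h_0<h\leq H$, put
\[
\tau_h=c_0q^{h/(2d)-h}V,\qquad f_h^\sharp=\sum_bf_{h,b}1_{\{|f_{h,b}|>\tau_h\}}.
\]
Lemma \ref{large} gives
\[
V^p\,\#\{|f_h^\sharp|\geq V/2\}\ll q^{h(k+2\sigma-1-\sigma/d+2\epsilon)}\sum_b\sum_{\cG}|f_{h,b}|^p,
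\]
and the power of $q$ here is $\Xi_h$. At points where $|f|^2<C_1\sum_b|f_{1,b}|^2$, we have $|f|^p\ll q^{r-1}\sum_b|f_{1,b}|^p$, which is also acceptable. It remains to count the set $S$ of points of $\cG$ at which
\[
|f|\geq V,\qquad|f|^2\geq C_1\sum_b|f_{1,b}|^2,\qquad|f-f_h^\sharp|\geq V/2\quad(h_0<h\leq H).
\]

\smallskip
\emph{Step 2: choosing a scale.}
Put $m_1=1$, and $m_h=\lfloor q^{h/d}\rfloor$ for $h\geq2$. Let $S'$ be a maximal subset of $S$ having at most $m_h$ points in each coset of $\cB_h$, for every $1\leq h\leq H$. Call a coset of $\cB_h$ \emph{full} if it contains exactly $m_h$ points of $S'$. By maximality, and because $m_1=1$, every point of $S$ lies in a full coset.

We use Hua's estimate \cite[Chapter I]{Hua}: if $\bb$ has order $q^i$, then
\[
\sum_{x\bmod q^i}e(P_{\bb}(x))\ll q^{i(1-1/d)}.
\]
Fix a coset $\ba+\cB_h$, and consider the vectors $(e(P_{\bb}(b)))_{0\leq b<q^h}$ with $\bb\in\cB_h$ and $\ba+\bb\in S'$. In each row of their Gram matrix, the absolute values of the entries have sum $\ll q^h(1+\sum_{i=1}^hm_iq^{-i/d})\ll q^h$. By Schur's test,
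\begin{equation}\label{sieve}
\sum_{\bb\in\cB_h,\ \ba+\bb\in S'}\Bigl|\sum_bz_be(P_{\bb}(b))\Bigr|^2\ll q^h\sum_b|z_b|^2
\end{equation}
for all complex $z_b$, with a constant independent of $c_0$.

Suppose that the coset is full and $h>h_0$. Take $z_b=f_{h,b}(\ba)$ if this has modulus at most $\tau_h$, and $z_b=0$ otherwise. By \eqref{equiv}, the inner sum in \eqref{sieve} is then $(f-f_h^\sharp)(\ba+\bb)$. We get $m_hV^2\ll c_0^2q^{h/d}V^2$, which is false for small $c_0$. Hence all full cosets have $h\leq h_0$.

The function $\Gamma_h=q^h\sum_b|f_{h,b}|^2$ is constant on each coset $\cC$ of $\cB_h$. Taking $z_b=f_{h,b}(\ba)$ in \eqref{sieve}, we see that
\begin{equation}\label{boost}
m_hV^2\ll\Gamma_h(\cC)\qquad\text{if $\cC$ is full.}
\end{equation}

\smallskip
\emph{Step 3: counting within a coset.}
Let $\Pi$ be the sum of $f_{1,b_1}\cdots f_{1,b_d}$ over tuples of distinct classes modulo $q$. Newton's identities give
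\[
\Pi=f^d+O\biggl(\sum_{i=2}^d|f|^{d-i}\Bigl(\sum_b|f_{1,b}|^2\Bigr)^{i/2}\biggr).
\]
So $|\Pi|\geq V^d/2$ on $S$, if $C_1$ is large. We may also write $\Pi$ as the sum of $f_{h,b_1}\cdots f_{h,b_d}$ over tuples modulo $q^h$ whose entries are distinct modulo $q$. By Newton's identities and Hensel's lemma, the first $d$ power sums modulo $q^h$ determine such a tuple up to order. Orthogonality on $(q^{-h}\Z/\Z)^d\supseteq\cB_h$ therefore gives $\sum_{\cC}|\Pi|^2\leq d!\,\Gamma_h(\cC)^d$. Thus $V^{2d}\#(S\cap\cC)\ll\Gamma_h(\cC)^d$. Since $r-d\geq\sigma$, it follows from \eqref{boost} that
\begin{equation}\label{local}
V^p\,\#(S\cap\cC)\ll m_h^{-\sigma}\Gamma_h(\cC)^r\qquad\text{if $\cC$ is full.}
\end{equation}

\smallskip
\emph{Step 4: summing over full cosets.}
Fix $h\leq h_0$, and define the subgroups
\[
T_b=\{\bb\in\cB_{nh}:q^{hi}P_{\bb}^{(i)}(b)/i!\in\Z\ \text{ for }1\leq i<n\}.
\]
The same condition holds automatically for $i\geq n$, so $|f_{h,b}|$ is $T_b$-invariant by \eqref{equiv}. Clearly $\cB_h\subseteq T_b$. The $i$-th condition cuts out a subgroup of index at most $q^{h(n-i)}$, so $|T_b|\geq q^{hn^2-hn(n-1)/2}=q^{hk}$.

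For a full coset $\cC=\ba+\cB_h$, let $\kappa_b(\cC)\geq1$ be the number of full cosets of $\cB_h$ in $\ba+T_b$. We claim that
\begin{equation}\label{kappa}
\sum_b\kappa_b(\cC)\ll q^h.
\end{equation}
Indeed, $m_h\sum_b\kappa_b(\cC)$ is at most the number of pairs $(\bb,b)$ with $\bb\in T_b$ and $\ba+\bb\in S'$. There are $m_hq^h$ such pairs with $\bb\in\cB_h$.

Suppose that $\bb$ has order $q^i$ with $h<i\leq nh$. Since $i\leq H$, there are at most $m_i$ choices for $\bb$. The integer polynomial $Q=q^iP_{\bb}'$ has degree at most $n$ and is non-zero modulo $q$, and $\bb\in T_b$ implies $Q(b)\equiv0\pmod{q^{i-h}}$. Factor $Q$ over $\overline{\mathbb Q}_q$ into linear factors of Gauss norm $1$. One factor must have absolute value at most $q^{-(i-h)/n}$ at $b$, so $b$ lies in one of at most $n$ classes modulo $q^{\lceil(i-h)/n\rceil}$. The number of pairs for this $i$ is thus
\[
\ll m_iq^{h-\lceil(i-h)/n\rceil}.
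\]
If $h=1$, then $m_i\leq q$, and this is $O(q)$. If $h\geq2$, it is $O(q^{h+h/d})$, because $n<d$. In both cases it is $O(m_hq^h)$, which proves \eqref{kappa}.

By H\"older's inequality, \eqref{kappa} and $r\geq2$, on each full coset we have
\[
\Gamma_h^r\leq q^{hr}\Bigl(\sum_b\kappa_b^{1/(r-1)}\Bigr)^{r-1}\sum_b\frac{|f_{h,b}|^p}{\kappa_b}\ll q^{h(p-1)}\sum_b\frac{|f_{h,b}|^p}{\kappa_b}.
\]
When we sum over the full cosets, each coset of $T_b$ receives total weight at most $1$. Hence
\[
\sum_{\cC\text{ full}}\Gamma_h(\cC)^r\ll q^{h(p-k-1)}\sum_b\sum_{\cG}|f_{h,b}|^p.
\]
Finally $m_h^{-\sigma}q^{h(p-k-1)}\ll\Xi_h$, since $p-k=r+\sigma$ and $\sigma/d>c$. Summing \eqref{local} over the full cosets and over $h\leq h_0$ completes the proof of \eqref{weak}.
\end{proof}

\section{Major and minor arcs estimates}\label{sec6}

We now prove Lemma \ref{lemB}. Consider quadruples $(L,A,Y,m)$, with $L,Y\geq1$ real and $m\in\mathbb N$, that satisfy
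\begin{equation}\label{adm}
LYm\ll A\ll N.
\end{equation}
For these we define
\[
\cA(L,A,Y,m)=\frac1{AYL^r}\sum_{1\leq s\leq Y}\ \sum_{\substack{A\leq a\leq2A\\(a,sm)=1}}\cJ(L;a,sm).
\]
When there are sufficiently many pairs $(a,s)$, a Hardy--Littlewood dissection estimates this average directly.

\begin{lemma}\label{arcs}
If \eqref{adm} holds and $L^d\leq A^2Y$, then
\[
\cA(L,A,Y,m)\ll N^\epsilon\bigl(1+m^{1/3}L^\sigma/A\bigr).
\]
\end{lemma}

\begin{proof}
Put $f(\bb)=\sum_{0\leq t<L}e(P_{\bb}(t))$ and $U_0=\max\{1,L^d/A\}$. Send $\ba\in\T_0$ to the vector $\bb$ of non-constant coefficients of $P_{\ba}(a+smt)$. This homomorphism maps $\T_0$ onto the identity component of the group
\[
\{\bb\in\T^d:sm\beta_{d-1}=da\beta_d\},
\]
which has $(sm,da)\leq d$ components. So $\cJ(L;a,sm)$ is at most $d$ times the mean of $|f|^p$ over this group. In that mean, $\beta_d$ takes $da$ equally spaced values for each choice of the other coordinates. As a function of $\beta_d$, the sum $f$ has frequencies at most $daU_0$. Hence $|f|^p$ is bounded by a constant times its convolution in $\beta_d$ with $daU_0(1+daU_0|x|)^{-3}$. It follows that
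\begin{equation}\label{thicken}
\cJ(L;a,sm)\ll U_0\int|f(\bb)|^p\bigl(1+U_0\|sm\beta_{d-1}-da\beta_d\|\bigr)^{-3}d\bb.
\end{equation}
By completion, we may replace $f$ here by $f_{I_0}$, where $I_0=[0,L_0)$ is dyadic and $L\leq L_0<2L$. By \eqref{eqA1} we have $\int|f_{I_0}|^p\ll L^{r+\epsilon}$, which settles the case $U_0=1$.

Now suppose that $U_0=L^d/A$, so that $U_0\leq AY$. Let $1\leq U\leq U_0$, and write $\xi=m\beta_{d-1}$ and $\zeta=d\beta_d$. Let $\nu(\bb)$ be the number of coprime pairs $(a,s)$ with $A\leq a\leq2A$, $1\leq s\leq Y$ and $\|s\xi-a\zeta\|\leq1/U$. After a dyadic decomposition of the weight in \eqref{thicken}, it suffices to show that
\begin{equation}\label{mixed}
\frac U{AY}\int|f_{I_0}|^p\nu\ll N^\epsilon L^r\bigl(1+m^{1/3}UL^{-v}\bigr).
\end{equation}

Let the minor arcs $\mathfrak m$ be the set where $\nu\leq C_2AY/U$, for a large constant $C_2$. They contribute $O(L^{r+\epsilon})$. The complement is a union of $O(\log 2N)$ sets
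\[
\mathfrak M_R=\{\bb\notin\mathfrak m:AY/R<\nu(\bb)\leq2AY/R\},\qquad1\ll R\ll U.
\]
Fix $\bb\in\mathfrak M_R$, and consider the integer points $(s,a,b)$ of the symmetric convex body
\[
|s|\leq Y,\qquad|a|\leq2A,\qquad|s\xi-a\zeta-b|\leq1/U.
\]
If they spanned $\R^3$, their number would be bounded by a constant times the volume, which is $O(AY/U)$. This is excluded by the choice of $C_2$. Since $\nu\geq2$, two of the points have non-proportional pairs $(s,a)$. So the points span a plane, with a primitive normal $(n_1,n_2,\rho)$ in which $\rho\geq1$.

Choose two of the points for which the cross product
\[
(ab'-a'b,\ bs'-b's,\ sa'-s'a)=\Lambda(n_1,n_2,\rho)
\]
has the largest $\Lambda$. Each of the points is a combination of these two with coefficients in $[-1,1]$, so $\Lambda\gg\nu\gg AY/R$. Substituting $b=s\xi-a\zeta+O(1/U)$, and likewise for $b'$, we obtain
\[
\rho\ll R,\qquad\|\rho\xi\|\ll\frac R{UY},\qquad\|\rho\zeta\|\ll\frac R{UA}.
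\]
For each $\rho$, this confines $(\beta_{d-1},\beta_d)$ to $O(\rho^2m)$ rectangles with sides $O(R/(\rho mUY))$ and $O(R/(\rho UA))$.

We apply \eqref{eqA1} with $\fE=\mathfrak M_R$. Let $I=[y,y+M)\subseteq I_0$. In the coordinates $(\beta_{d-1}+dy\beta_d,\beta_d)$, the projection of $T_I$ lies in a rectangle with sides $O(M^{1-d})$ and $O(M^{-d})$. Since $y\ll L\ll A/(mY)$, the rectangles above obey the same size bounds in these coordinates. Therefore
\[
\mu_M\ll R^3\Bigl(\frac1{UY}+\frac m{M^{d-1}}\Bigr)\Bigl(\frac1{UA}+\frac1{M^d}\Bigr)\ll R^3\Bigl(\frac1{U^3}+\frac1{UYM^d}+\frac m{M^{2d-1}}\Bigr),
\]
where we used $U\leq AY$ and $mMY\ll A$. As $\mu_M\leq\mu_M^{1/3}$ and $v\leq(2d-1)/3$, we get
\[
M^v\mu_M\ll R\bigl(L^v/U+M^{v-d/3}(UY)^{-1/3}+m^{1/3}\bigr).
\]
The middle term is monotone in $M$. It is at most $1$ when $M=1$. It is $O(L^v/U)$ when $M=L_0$, because $U^2\leq(L^d/A)(AY)=L^dY$. Thus
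\[
\int_{\mathfrak M_R}|f_{I_0}|^p\ll L^{r-v+\epsilon}R\bigl(L^v/U+m^{1/3}\bigr).
\]
Multiplying by $U/R$ and summing over $R$ proves \eqref{mixed}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemB}]
Let $Z=N^\delta$, with $N$ large, and put
\[
\Phi(L,A,Y,m)=\Bigl(\frac{L^d}{A^2Y}\Bigr)^c+\frac{m^{1/3}L^\sigma}A.
\]
It suffices to prove that $\cA\ll N^\epsilon Z^{O(1)}(1+\Phi)$ at $(M,N/2,1,1)$ and $(M,N,1,1)$. Call a quadruple \emph{terminal} if $L^d\leq A^2Y$ or $L\leq(2Z)^H$. At a terminal quadruple this bound holds, by Lemma \ref{arcs} or by the trivial estimate $\cA\ll L^r$.

Consider a non-terminal quadruple, and a pair $(a,s)$ in the sum defining $\cA$. There are $\gg Z/\log N$ primes $q\in[Z,2Z]$ not dividing $sm$. For each of them, separate the terms with $q\mid a+smt$, and apply Lemma \ref{prime} to the rest. Write $a_b=a+smb$. After completion, we obtain
\begin{equation}\label{split}
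\begin{aligned}
\cJ(L;a,sm)\ll{}&(\log N)\sum_{h=1}^H\Xi_h\sum_{\substack{0\leq b<q^h\\q\nmid a_b}}\cJ(L/Z^h;a_b,smq^h)\\
&+\cJ(L/Z;a_{b_0}/q,sm),
\end{aligned}
\end{equation}
where $b_0\in[0,q)$ is determined by $q\mid a_{b_0}$. In the last term we used the identity $\cJ(\,\cdot\,;qa',qs')=\cJ(\,\cdot\,;a',s')$. By \eqref{adm}, every $a_b$ satisfies $A\leq a_b\ll A$. In each term on the right, the last two arguments of $\cJ$ are coprime.

Average \eqref{split} over $q$, and sum over $a$ and $s$. For fixed $s,q,b$, the map $a\mapsto a_b$ is injective. In the terms with $h=1$ we take $sq\leq2ZY$ as a new variable, each value of which arises $O(1/\delta)$ times. In the other terms we take the worst $q$, noting that for fixed $s$ and $q$ each value of $a_{b_0}/q$ arises from at most $q$ values of $a$. This gives
\[
\cA(L,A,Y,m)\ll(\log N)^2\max\ \Upsilon\,\cA(\mathbf x),
\]
where the maximum is over the following pairs, with $A'\asymp A$, $q\in[Z,2Z]$ and $2\leq h\leq H$:
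\[
\begin{array}{lll}
\text{(a)}&\Upsilon=Z^\sigma,&\mathbf x=(L/Z,\ A',\ 2ZY,\ m);\\[2pt]
\text{(b)}&\Upsilon=Z^{h(\sigma-c)},&\mathbf x=(L/Z^h,\ A',\ Y,\ mq^h);\\[2pt]
\text{(c)}&\Upsilon=1,&\mathbf x=(L/Z,\ A'/Z,\ Y,\ m).
\end{array}
\]
Each $\mathbf x$ satisfies \eqref{adm}, with the constants enlarged by a bounded factor. Moreover,
\[
\Upsilon\,\Phi(\mathbf x)\ll\Phi(L,A,Y,m).
\]
In case (a) this follows from $\sigma=(d+1)c$, in case (b) from $\sigma-c=dc$ and $c\geq1/3$, and in case (c) from $d\geq2$ and $\sigma\geq1$. So the ratio $\cA/\Phi$ at a non-terminal quadruple is at most $O((\log N)^2)$ times its largest value at one of the successors $\mathbf x$.

Each step divides $L$ by at least $Z$, so a terminal quadruple is reached after $O(1/\delta)$ steps. Its predecessor had $L^d>A^2Y$, and hence $\Phi\gg Z^{-O(1)}$ at the terminal quadruple. There we have $\cA/\Phi\ll N^\epsilon Z^{O(1)}$. The same bound, multiplied by a power of $\log N$, therefore holds at the quadruple from which we started. Taking $\delta$ small in terms of $\epsilon$ completes the proof of Lemma \ref{lemB}, and with it the proof of Theorem \ref{main}.
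\end{proof}

\end{document}
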